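\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\fA{{\mathfrak A}}
\def\ft{{\mathfrak t}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Decay of Fermionic Correlation Functions in Many-Electron Systems with Long-Range Interactions}
\author{Claude}
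\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For lattice fermions in dimension $d\ge2$ with finite-range hopping and a density-density interaction of order $|x|^{-\alpha}$, the equal-time correlation functions of odd operators are proved to decay stretched-exponentially. The result holds at every non-zero temperature and every coupling strength, uniformly in the volume and the external potential. It requires $\alpha>d-2$ for regular interaction kernels, which includes the unscreened Coulomb interaction in a plane, and $\alpha>3d/2$ for arbitrary kernels. In particular the momentum distribution is infinitely differentiable. The earlier bound at arbitrary temperature was a power law and required $\alpha>2d$. The proof replaces the tail of the interaction by a random static potential and controls the error by complex, time-dependent $U(1)$ transformations.
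\end{abstract}

\section{Introduction}
The one-particle density matrix of a many-electron system at non-zero temperature is expected to be short-ranged, because the lowest fermionic Matsubara frequency $\pi/\beta$ acts as a mass. This is one form of the nearsightedness of electronic matter \cite{Ko}. It means that the momentum distribution has no singularity at a Fermi surface, whatever the phase of the system. For interactions of finite range the expectation is a theorem. The interaction between real electrons, however, is not even summable.

Hastings \cite{H} wrote the correlation function of two odd operators as an integral of their anti-commutator over real time, with a weight of order $e^{-\pi|t|/\beta}$. Together with the Lieb-Robinson bound \cite{LR} this gives exponential decay at all temperatures for Hamiltonians of finite range. Hern\'andez-Santana, Gogolin, Cirac and Ac\'in \cite{HGCA} extended the method to two-site interactions of order $|x|^{-\alpha}$. For $\alpha>2d$ they obtained a bound of order $r^{-(1-\epsilon)\alpha}$ at distance $r$, and they left open whether the restriction $\alpha>2d$ has a physical reason. There is a real obstacle for the method. When $\alpha\le2d$, suitable interactions transmit information over a distance $r$ in a time bounded by a power of $\log r$ \cite{T}. When $\alpha\le d$, the standard propagation bounds \cite{HK} are not uniform in the volume.

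A second method uses the $U(1)$-symmetry. The complex rotations of McBryan and Spencer \cite{MS}, applied to fermions by Koma and Tasaki \cite{KT}, are insensitive to density-density interactions. They give exponential decay for $d=1$, a power law whose exponent vanishes with the temperature for $d=2$, and no decay for $d\ge3$. Kashima \cite{Ka} combined Cauchy estimates in a complex gauge parameter with a Grassmann integral expansion and proved exponential decay in every dimension, for summable interactions which are weak depending on the temperature. For summable power-law interactions at high temperature, clustering with a power law is also known \cite{KKS}.

In this paper we show that, for density-density interactions and finite-range hopping, neither the threshold $2d$ nor the power law is intrinsic. We prove a bound $e^{-r^\gamma}$ at all temperatures and couplings when $\alpha>d-2$ and the kernel is regular (Theorem \ref{thm_regular}), or when $\alpha>3d/2$ and the kernel is arbitrary (Theorem \ref{thm_rough}). The first case contains the Coulomb interaction $1/|x|$ in two dimensions and the dipolar interaction in three. To our knowledge, decay faster than every power was not known for interactions with power-law tails at arbitrary temperature and coupling.

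We never estimate the real-time dynamics of the given Hamiltonian. We add to the interaction a positive semi-definite kernel $W$, chosen so that the sum has range much less than $r$ in a cube of size $r$. Subtracting $W$ again is an attraction. Its zero Matsubara mode is an average over real static potentials, to which Hastings' argument is insensitive. Its other modes are an average over time-dependent gauge transformations. They involve only the gradient of $W$, and this gain of two derivatives is the origin of the threshold $d-2$. We expand in these modes to a high order. The remainder is small by a bound valid in the original Gibbs state. Each term of the expansion contains too few insertions to obstruct Hastings' argument, which we apply repeatedly in concentric shells.

Several of the tools are known. The removal of non-zero Matsubara modes by a gauge transformation is familiar from the theory of the Coulomb blockade \cite{KG}. Lemma \ref{lem_gauge} is the estimate of \cite{KT} combined with H\"older's inequality for traces, as in proofs of Gaussian domination \cite{DLS}. We turn it into bounds on Taylor coefficients by Cauchy estimates in the gauge parameter, as in \cite{Ka}. Lemma \ref{lem_propagation} is a Lieb-Robinson bound of the commutator-bounded type \cite{PHKM}, and Proposition \ref{prop_shell} is an iterated form of the argument of \cite{H}. All of these statements are proved below.

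Section \ref{sec_model} defines the models and states the results. Section \ref{sec_formulation} derives the expansion, and Section \ref{sec_bounds} bounds its terms and its remainder. In Section \ref{sec_decay} we construct $W$ and complete the proofs.

\section{Model Hamiltonians and main results}\label{sec_model}

\subsection{The Hamiltonian operator}
Let $d\ge2$. For $x\in\R^d$ put $|x|:=\max_j|x_j|$, and let $Q_\rho:=\{x\in\Z^d:|x|\le\rho\}$. Let $\Lambda$ be any finite subset of $\Z^d$. We work on the fermionic Fock space with annihilation operators $\psi_{x\xi}$, where $x\in\Lambda$ and $\xi\in\{1,\dots,N\}$. We set $n_x:=\sum_\xi\psi^*_{x\xi}\psi_{x\xi}$ and $n:=(n_x)_{x\in\Lambda}$, and write $\<a,b\>:=\sum_xa_xb_x$.

For $X\subset\Z^d$ let $\fA(X)$ be the algebra generated by $\psi_{x\xi},\psi_{x\xi}^*$ with $x\in X\cap\Lambda$. An operator is even (odd) if it is a linear combination of monomials of even (odd) degree. Operators with disjoint supports commute if one of them is even, and anti-commute if both are odd.

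The short-range part of the Hamiltonian is $T:=\sum_{X\subset\Lambda}h_X$. Each $h_X\in\fA(X)$ is self-adjoint and commutes with $\sum_xn_x$. We assume, for some $\ell\ge1$ and $J>0$, that
\[
h_X=0\ \text{ if }\diam X>\ell,\qquad\sum_{X\ni x}\|h_X\|\le J\quad(x\in\Lambda).
\]
For a real symmetric matrix $v=(v(x,y))_{x,y\in\Lambda}$ and an arbitrary potential $\mu\in\R^\Lambda$, define
\[
V:=\tfrac12\<n,vn\>+\<\mu,n\>,\qquad H(v,\mu):=T+V,\qquad Z(v,\mu):=\Tr e^{-\beta H(v,\mu)}.
\]
The thermal average is $\<O\>_\Lambda:=\Tr(e^{-\beta H(v,\mu)}O)/Z(v,\mu)$.

We call $v$ \emph{regular of order $\alpha$} if $v(x,y)=f(x-y)$ for an even real function $f\in C^{2d+3}(\R^d)$ whose partial derivatives of order $j$ satisfy
\begin{equation}\label{eq_regular}
|\partial^jf(x)|\le g(1+|x|)^{-\alpha-j}\qquad(0\le j\le2d+3).
\end{equation}
No assumption is made on the sign of $f$ or the size of $g$.

\begin{example}[the Coulomb interaction in a plane]\label{ex_coulomb}
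Let $d=2$ and let $T$ be a Hubbard Hamiltonian, possibly with a magnetic field. Let $f$ be a smooth even function equal to $e^2/\|x\|_{\R^2}$ for $\|x\|_{\R^2}\ge1$. Then $v$ is regular of order $1$. The value of $f(0)$ can be compensated in $T$. The chemical potential, a neutralizing background and any impurity potential are part of $\mu$. The triangular and honeycomb lattices are covered as well, since they are affine images of subsets of $\Z^2$.
\end{example}

\begin{example}[Riesz and dipolar interactions]\label{ex_dipole}
Any even function which is smooth and homogeneous of degree $-\alpha$ away from the origin gives a regular kernel of order $\alpha$ after smoothing near the origin. For $d=3$ this includes $\|x\|_{\R^3}^{-\alpha}$ and the interaction of parallel dipoles, for which $\alpha=3$.
\end{example}

\subsection{Main results}
\begin{theorem}\label{thm_regular}
Let $\beta\in(0,\infty)$, let $v$ be regular of order $\alpha>d-2$, and let
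\[
0<\gamma<\frac{\alpha+2-d}{1+\max\{\alpha,d\}}.
\]
There is a constant $C$, depending only on $d,N,\ell,J,g,\alpha,\beta,\gamma$, with the following property. For all $\Lambda$, $\mu$, $x\in\Z^d$, $r>0$ and all odd operators $A\in\fA(x+Q_{r/2})$ and $B\in\fA(\Z^d\setminus(x+Q_r))$,
\begin{equation}\label{eq_main}
|\<AB\>_\Lambda|\le C\|A\|\|B\|e^{-r^\gamma}.
\end{equation}
\end{theorem}

Thus any $\gamma<1/3$ is allowed in Example \ref{ex_coulomb}, and any $\gamma<1/2$ for dipoles in three dimensions. For faster decay of the interaction we need neither regularity nor translation invariance.

\begin{theorem}\label{thm_rough}
Let $\beta\in(0,\infty)$ and assume only that $|v(x,y)|\le g(1+|x-y|)^{-\alpha}$ with $\alpha>3d/2$. Then the conclusion of Theorem \ref{thm_regular} holds for
\[
0<\gamma<\frac{2\alpha-3d}{2\alpha-d-2}.
\]
\end{theorem}

\begin{corollary}\label{cor_momentum}
Let $\omega$ be a translation invariant state on the infinite lattice. Assume that it is a weak$^*$ limit of convex combinations of translates of Gibbs states satisfying the hypotheses of either theorem with fixed parameters. Then the momentum distribution
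\[
\hat n_{\xi\xi'}(k):=\sum_{x\in\Z^d}e^{-i\<k,x\>}\omega(\psi^*_{0\xi}\psi_{x\xi'})
\]
is infinitely differentiable, and $|\partial^j\hat n_{\xi\xi'}(k)|\le C^{j+1}(j!)^{1/\gamma}$ for all $j\ge0$.
\end{corollary}

The proofs are completed in Section \ref{sec_decay}.

\begin{remark}
We do not assume that the equilibrium state is unique or that even observables cluster. The bounds hold inside ordered phases and at critical points.
\end{remark}

\begin{remark}\label{rem_limits}
The Coulomb interaction in three dimensions is the borderline case $\alpha=d-2$, and it is not covered. We also do not treat long-range hopping or pairing terms. Such terms are allowed in \cite{HGCA} and can produce power-law correlations, so the question raised there is answered here for density-density interactions only. We do not claim that the exponents $\gamma$ are optimal.
\end{remark}

From now on we take $x=0$ and $\|A\|=\|B\|=1$. The letters $C,c$ denote positive constants which may change from line to line. They depend only on the parameters listed in Theorem \ref{thm_regular}, and never on $\Lambda$, $\mu$, $r$ or the scale $R$ introduced below.

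\section{Path integral formulation of the correlation functions}\label{sec_formulation}

\subsection{Time-dependent gauge transformations}
For a continuous operator-valued function $K$ on $[0,\beta]$, let $U_K(\tau,\tau')$ solve $\partial_\tau U_K=-K(\tau)U_K$ with $U_K(\tau',\tau')=1$. For operators $O,O_1,\dots,O_p$ and times $\beta>\tau_1>\dots>\tau_p>0$ we put
\[
[O_1(\tau_1)\cdots O_p(\tau_p);O]_K:=\Tr\big(U_K(\beta,\tau_1)O_1U_K(\tau_1,\tau_2)\cdots O_pU_K(\tau_p,0)O\big).
\]
For distinct times in any other order, the bracket is defined by first arranging the factors in decreasing order of time. No sign is attached to this rearrangement.

A \emph{bond} is a pair $b=\{x,y\}\subset\Lambda$ with $0<|x-y|\le\ell$, given an arbitrary orientation. We set $(\nabla\eta)_b:=\eta_x-\eta_y$. For a continuous path $\eta:[0,\beta]\to\R^\Lambda$ define
\[
|\eta|_2^2:=\int_0^\beta\|\nabla\eta(\tau)\|^2d\tau,\qquad|\eta|_\infty:=\sup_{\tau,b}|(\nabla\eta(\tau))_b|,
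\]
where $\|\cdot\|$ is the Euclidean norm. For a continuous path $\vartheta:[0,\beta]\to\C^\Lambda$ put
\[
K_\vartheta(\tau):=V+e^{\<\vartheta(\tau),n\>}Te^{-\<\vartheta(\tau),n\>}.
\]

\begin{lemma}\label{lem_gauge}
Let $v$ and $\mu$ be arbitrary and $\eta:=\operatorname{Re}\vartheta$. If $|\eta|_\infty\le1$, then
\[
\big|[O_1(\tau_1)\cdots O_p(\tau_p);O]_{K_\vartheta}\big|\le Z(v,\mu)\,e^{C|\eta|_2^2}\,\|O\|\prod_{j=1}^p\|O_j\|.
\]
The constant $C$ does not depend on $v$.
\end{lemma}
\begin{proof}
Fix $\tau$ and choose a site $x_0$ in each set $X$. Since $h_X$ commutes with $\sum_{x\in X}n_x$, we have
\[
e^{\<\eta,n\>}h_Xe^{-\<\eta,n\>}=e^{\ad Y_X}h_X,\qquad Y_X:=\sum_{x\in X}(\eta_x-\eta_{x_0})n_x.
\]
The self-adjoint part of this operator is $\cosh(\ad Y_X)h_X$. Moreover $\|Y_X\|^2\le C\sum_{b\subset X}(\nabla\eta)_b^2\le C$. Hence
\[
\Big\|\sum_X\cosh(\ad Y_X)h_X-T\Big\|\le C\|\nabla\eta(\tau)\|^2.
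\]
The imaginary part of $\vartheta$ acts by a unitary conjugation which leaves $V$ invariant. Writing $K_\vartheta=K'+iK''$ with $K',K''$ self-adjoint, we obtain
\[
\Tr e^{-\beta K'(\tau)}\le Z(v,\mu)\,e^{C\beta\|\nabla\eta(\tau)\|^2}.
\]
Each propagator in the bracket is a limit of products of factors $e^{-\delta K'(\tau)}e^{-i\delta K''(\tau)}$, and the steps $\delta$ add up to $\beta$ over the whole bracket. The Schatten norm of exponent $\beta/\delta$ of such a factor is $(\Tr e^{-\beta K'(\tau)})^{\delta/\beta}$. H\"older's inequality for traces gives the claim.
\end{proof}

\subsection{The expansion}
For $\mathbf n\in\{0,\dots,N\}^\Lambda$ let $P_{\mathbf n}$ be the projection onto $\{n=\mathbf n\}$. Consider paths $\mathbf n(\tau)$ which equal $\mathbf n^j$ on $(s_j,s_{j+1})$, where $0=s_0<s_1<\dots<s_{p+1}=\beta$. For an operator $O$ let $\nu_O^{v,\mu}$ be the complex measure which gives to such a path the weight
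\[
(-1)^pe^{-\int_0^\beta V(\mathbf n(\tau))d\tau}\Tr\big(P_{\mathbf n^p}TP_{\mathbf n^{p-1}}\cdots P_{\mathbf n^1}TP_{\mathbf n^0}O\big)\,ds_1\cdots ds_p.
\]
Since $\Lambda$ is finite, $p$ has all exponential moments under the total variation of this measure. This justifies the uses of Fubini's theorem below. Put $(\vartheta,d\mathbf n):=\sum_{j=1}^p\<\vartheta(s_j),\mathbf n^j-\mathbf n^{j-1}\>$. The Dyson series in $T$ gives
\begin{equation}\label{eq_path}
\int e^{(\vartheta,d\mathbf n)}d\nu^{v,\mu}_O=\Tr\big(U_{K_\vartheta}(\beta,0)O\big).
\end{equation}
For $O=AB$ we denote this quantity by $\Psi^{v,\mu}(\vartheta)$. Thus $\<AB\>_\Lambda=\Psi^{v,\mu}(0)/Z(v,\mu)$.

Let $W$ be a real positive semi-definite matrix on $\Lambda$. We introduce three independent centered Gaussian objects. The vector $\varphi\in\R^\Lambda$ has covariance $W/\beta$. The paths $\eta$ and $\theta$ are Brownian bridges on $[0,\beta]$ with covariance $W(x,y)(\min\{\tau,\tau'\}-\tau\tau'/\beta)$. We write $[z^j]F$ for the $j$-th Taylor coefficient of an entire function $F(z)$.

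\begin{proposition}\label{prop_expansion}
We have
\begin{equation}\label{eq_mixture}
\E\,Z(v+W,\mu+\varphi)\le Z(v,\mu).
\end{equation}
Moreover, for every integer $m\ge1$,
\begin{equation}\label{eq_expansion}
\Psi^{v,\mu}(0)=\sum_{k=0}^{m-1}\E\,[z^{2k}]\Psi^{v+W,\mu+\varphi}(z\eta)+\mathcal R_m,
\end{equation}
where
\[
\mathcal R_m:=m\int_0^1u^{m-1}\,\E\,[z^{2m}]\Psi^{v,\mu}(i\sqrt u\,\theta+z\eta)\,du.
\]
\end{proposition}
\begin{proof}
Let $\bar{\mathbf n}:=\beta^{-1}\int_0^\beta\mathbf n(\tau)d\tau$ and
\[
D:=\frac12\int_0^\beta\<\mathbf n-\bar{\mathbf n},W(\mathbf n-\bar{\mathbf n})\>d\tau
=\frac12\int_0^\beta\<\mathbf n,W\mathbf n\>d\tau-\frac\beta2\<\bar{\mathbf n},W\bar{\mathbf n}\>.
\]
Write $\eta(\tau)=\tilde\eta(\tau)-\tau\tilde\eta(\beta)/\beta$ with a Brownian motion $\tilde\eta$. For a fixed path $\mathbf n$, summation by parts gives $(\eta,d\mathbf n)=-\int\<\mathbf n-\bar{\mathbf n},d\tilde\eta\>$. This is a Gaussian variable of variance $2D$. Therefore
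\begin{equation}\label{eq_gaussian}
\E\,\frac{(\eta,d\mathbf n)^{2k}}{(2k)!}=\frac{D^k}{k!},\qquad\E\,e^{i\sqrt u(\theta,d\mathbf n)}=e^{-uD}\quad(u\ge0).
\end{equation}
Since $\E\,e^{-\beta\<\varphi,\bar{\mathbf n}\>}=e^{\beta\<\bar{\mathbf n},W\bar{\mathbf n}\>/2}$, we also have
\begin{equation}\label{eq_static}
e^{-D}\nu_O^{v,\mu}=\E\,\nu_O^{v+W,\mu+\varphi}.
\end{equation}
Take $O=1$. By \eqref{eq_path}, \eqref{eq_gaussian} and \eqref{eq_static}, the left side of \eqref{eq_mixture} equals $\E\Tr U_{K_{i\theta}}(\beta,0)$, with $K_{i\theta}$ built from $v$ and $\mu$. Lemma \ref{lem_gauge} proves \eqref{eq_mixture}.

Next integrate the identity
\[
1=\sum_{k=0}^{m-1}e^{-D}\frac{D^k}{k!}+m\int_0^1u^{m-1}e^{-uD}\frac{D^m}{m!}\,du
\]
against $\nu_{AB}^{v,\mu}$. Use \eqref{eq_static} in the sum and \eqref{eq_gaussian} in all terms. In view of \eqref{eq_path}, this gives \eqref{eq_expansion}.
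\end{proof}

\section{Bounds on the terms of the expansion}\label{sec_bounds}

\subsection{The remainder}
The size of $W$ enters through the trace and the operator norm of the positive semi-definite matrix $\nabla W\nabla^t$, which is indexed by bonds:
\[
\ft(W):=\Tr(\nabla W\nabla^t),\qquad\lambda(W):=\|\nabla W\nabla^t\|.
\]
For a positive semi-definite matrix $S$ on $\Lambda$ and $k\ge0$ we shall use the bound
\begin{equation}\label{eq_bridge}
\E\sup_\tau\<\eta(\tau),S\eta(\tau)\>^k\le2\,k!\,\big(\beta\Tr(SW)/2\big)^k.
\end{equation}
To see it, diagonalize the form as $\sum_je_jb_j(\tau)^2$, with standard bridges $b_j$ and weights $e_j\ge0$ of sum $\Tr(SW)$. Then apply Jensen's inequality and the tail bound $\mathbb P(\sup|b_j|>s)\le2e^{-2s^2/\beta}$.

\begin{proposition}\label{prop_remainder}
With $\ft=\ft(W)$ and $\lambda=\lambda(W)$,
\[
|\mathcal R_m|\le Z(v,\mu)\,C^m\Big(\Big(\frac\ft m+\lambda\Big)^m+m\,\ft\,(m\lambda)^{m-1}\Big).
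\]
\end{proposition}
\begin{proof}
Fix $u,\theta,\eta$. Consider the circle $|z|^{-2}=|\eta|_2^2/m+|\eta|_\infty^2$. On it, Lemma \ref{lem_gauge} gives $|\Psi^{v,\mu}(i\sqrt u\,\theta+z\eta)|\le Z(v,\mu)e^{Cm}$. By Cauchy's estimate,
\[
\big|[z^{2m}]\Psi^{v,\mu}(i\sqrt u\,\theta+z\eta)\big|\le Z(v,\mu)\,C^m\big(m^{-m}|\eta|_2^{2m}+|\eta|_\infty^{2m}\big).
\]
If $\nabla\eta\equiv0$, the function is constant in $z$ and this bound is trivial.

The covariance operator of a standard bridge has eigenvalues $\beta^2/(\pi j)^2$, $j\ge1$. Hence $G:=|\eta|_2^2$ is distributed as $\sum_je_jg_j^2$, with independent standard normal variables $g_j$, $\sum_je_j=\beta^2\ft/6$ and $0\le e_j\le\beta^2\lambda/\pi^2$. Gaussian integration by parts gives
\[
\E G^k\le\Big(\sum_je_j+2(k-1)\max_je_j\Big)\E G^{k-1}.
\]
Thus $\E|\eta|_2^{2m}\le C^m(\ft+m\lambda)^m$.

The diagonal entries $s_b$ of $\nabla W\nabla^t$ are at most $\lambda$ and add up to $\ft$. Applying \eqref{eq_bridge} to each bond, we get
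\[
\E|\eta|_\infty^{2m}\le\sum_b2\,m!\,(\beta s_b/2)^m\le C^mm^m\,\ft\,\lambda^{m-1}.
\]
These estimates prove the claim.
\end{proof}

\subsection{A propagation bound for the modified Hamiltonian}
The kernel $v+W$ will have the following property, with a constant $C_0$ depending only on the parameters of the model. In the rest of this section the constants may depend on $C_0$.

\begin{definition}\label{def_local}
Let $\ell\le R\le r$. A real symmetric matrix $w$ on $\Lambda$ is \emph{$(r,R)$-local} if the following conditions hold.
\begin{itemize}
\item[(i)] For $x\in Q_r$ we have $|w(x,y)|\le C_0$, and $w(x,y)=0$ if $|x-y|>4R$.
\item[(ii)] For each bond $b\subset Q_r$ we have $\sum_{b'}|(\nabla w\nabla^t)(b,b')|\le C_0$.
\end{itemize}
\end{definition}

No condition is imposed on the interaction between two sites outside $Q_r$.

\begin{lemma}\label{lem_propagation}
Let $w$ be $(r,R)$-local and $\mu$ arbitrary. Let $H'$ be obtained from $H(w,\mu)$ by deleting any family of the terms $h_X$. Let $O\in\fA(Q_\rho)$ with $\|O\|\le1$, and put $\Gamma:=Q_\rho\cup(\Z^d\setminus Q_r)$. If $k\ge0$ is an integer and $\dist(X,\Gamma)>5kR$, then
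\[
\big\|[e^{itH'}h_Xe^{-itH'},O]\big\|\le Cr^d\|h_X\|\frac{(C|t|)^k}{k!}\qquad(t\in\R).
\]
\end{lemma}
\begin{proof}
Decompose each non-zero $h_X$ into its Fourier components with respect to the gauge transformations on $X$:
\[
h_X=\|h_X\|\sum_qe_{(X,q)},\qquad[n_x,e_{(X,q)}]=q_xe_{(X,q)}.
\]
Here $q$ ranges over the integer vectors supported in $X$ with $|q_x|\le N$ and $\sum_xq_x=0$. There are at most $C$ of them. For $a=(X_a,q_a)$, the operator $e_a\in\fA(X_a)$ is even and $\|e_a\|\le1$. We can write $H'=V+\sum_aJ_ae_a$ with $0\le J_a\le\|h_{X_a}\|$.

Put $\Phi_a:=\<q_a,wn\>$. From $e_aV(n)=V(n-q_a)e_a$ we obtain
\[
[V,e_a]=(\Phi_a+c_a)e_a,\qquad[\Phi_a,e_{a'}]=\<q_a,wq_{a'}\>e_{a'},
\]
where $c_a:=\<\mu,q_a\>-\frac12\<q_a,wq_a\>$ is a real number.

Write $Y^t:=e^{itH'}Ye^{-itH'}$. The operator $F:=[e_a^t,O]$ satisfies
\[
\frac{dF}{dt}=i(\Phi_a^t+c_a)F+i[\Phi_a^t,O]e_a^t+i\sum_{a'}J_{a'}\big[[e_{a'},e_a]^t,O\big].
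\]
The first term generates a left multiplication by a unitary operator, which preserves the norm. Set $f_a(t):=\|[e_a^t,O]\|$ and $g_a(t):=\|[\Phi_a^t,O]\|$. Using also $[V,\Phi_a]=0$, we find for $t\ge0$ that
\begin{align*}
f_a(t)&\le f_a(0)+\int_0^t\Big(g_a+2\sum_{a':X_{a'}\cap X_a\ne\emptyset}J_{a'}(f_a+f_{a'})\Big)ds,\\
g_a(t)&\le g_a(0)+\int_0^t\sum_{a'}J_{a'}|\<q_a,wq_{a'}\>|\,f_{a'}\,ds.
\end{align*}

Let $X_a\subset Q_r$. Each $q_a$ has sum zero, so it is a bounded linear combination of the vectors $\delta_x-\delta_y$ with $\{x,y\}$ a bond in $X_a$. Hence (ii) gives
\[
\sum_{a'}J_{a'}|\<q_a,wq_{a'}\>|\le C.
\]
By (i), $\Phi_a$ is supported within distance $4R$ of $X_a$ and has norm at most $Cr^d$. Also, every site of a set $X_{a'}$ occurring in the two inequalities lies within distance $5R$ of $X_a$.

Let $E_k(t)$ be the maximum of $f_a(t)$ and $g_a(t)$ over all $a$ with $\dist(X_a,\Gamma)>5kR$. Then $E_0\le Cr^d$. For $k\ge1$ the initial values vanish, and so $E_k(t)\le C\int_0^tE_{k-1}(s)ds$. Iteration proves the claim for $t\ge0$. Negative times are treated in the same way.
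\end{proof}

\subsection{Time-ordered traces with few insertions}
For a constant $C_1$ to be chosen, put
\begin{equation}\label{eq_LI}
L:=C_1R\log r,\qquad I:=\Big\lfloor\frac r{2L}\Big\rfloor.
\end{equation}

\begin{proposition}\label{prop_shell}
There are constants $C_1$ and $r_0$ such that the following holds for $r\ge r_0$. Let $w$ be $(r,R)$-local and $\mu$ arbitrary. Let $K$ be continuous with $K(0)=K(\beta)$, and let $K(\tau)-H(w,\mu)$ be an even element of $\fA(\Z^d\setminus Q_r)$ for every $\tau$. Assume that
\begin{equation}\label{eq_apriori}
\big|[O_1(\tau_1)\cdots O_p(\tau_p);B]_K\big|\le Z_*\prod_j\|O_j\|
\end{equation}
for all $p$, all operators $O_j$ and all distinct times. Then, for $0\le p\le r$ and even operators $Y_j\in\fA(X_j)$ with $\diam X_j\le\ell$,
\[
\big|[Y_1(\tau_1)\cdots Y_p(\tau_p);AB]_K\big|\le Z_*\,r^{2p-I}\prod_j\|Y_j\|.
\]
\end{proposition}
\begin{proof}
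We may assume $\|Y_j\|\le1$. We write $H:=H(w,\mu)$ and divide the proof into three steps.

(Step 1) For $r/2\le\rho\le r$, call an index $j$ \emph{inner} if $j=0$ or $X_j\subset Q_\rho$. Let $S(\rho)$ be the supremum of
\begin{equation}\label{eq_bracket}
\big|[O_0(\tau_0)O_1(\tau_1)\cdots O_p(\tau_p);B]_K\big|
\end{equation}
over all distinct times and the following choices of operators. For inner $j$, the operator $O_j$ is any element of the unit ball of $\fA(Q_\rho)$ which is odd if $j=0$ and even otherwise. For the other indices, $O_j=Y_j$.

The function $S$ is non-decreasing, and $S(r)\le Z_*$ by \eqref{eq_apriori}. Taking $O_0=A$ and $\tau_0\searrow0$ shows that the quantity to be estimated is at most $S(r/2)$. We shall prove that
\begin{equation}\label{eq_one_shell}
S(\rho)\le r^{-1}S(\rho+L)
\end{equation}
whenever $\rho+L\le r$ and no $X_j$ meets the shell $Q_{\rho+L}\setminus Q_\rho$. This suffices. Indeed, each $X_j$ meets at most two of the $I$ shells with $\rho=r/2+iL$, $0\le i<I$, so \eqref{eq_one_shell} applies to at least $I-2p$ of them.

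(Step 2) Fix such a $\rho$ and put $\rho':=\rho+L/2$. Let $H_{\rm cut}$ be the sum of the terms $h_X$ for which $X$ meets the layer $Q_{\rho'+4R}\setminus Q_{\rho'}$. Let $H':=H-H_{\rm cut}$.

We split $H'=H_{\rm in}+H_{\rm out}$. Here $H_{\rm in}$ consists of the terms $h_X$ with $X\subset Q_{\rho'}$ and the monomials of $V$ which involve a site of $Q_{\rho'}$. By Definition \ref{def_local} (i), $H_{\rm in}\in\fA(Q_{\rho'+4R})$. The operator $H_{\rm out}$ is supported outside $Q_{\rho'}$. Both act on the layer only through the operators $n_x$, so they commute.

It follows that, for $O\in\fA(Q_\rho)$,
\[
O^t:=e^{itH'}Oe^{-itH'}=e^{itH_{\rm in}}Oe^{-itH_{\rm in}}.
\]
Consequently $O^t$ and $[H_{\rm cut},O^t]$ belong to $\fA(Q_{\rho+L})$ for all $t$, and they have the parity of $O$.

The sets $X$ occurring in $H_{\rm cut}$ are at distance more than $L/2-5R$ from $Q_\rho\cup(\Z^d\setminus Q_r)$. With $k:=\lfloor L/(10R)\rfloor-1$, Lemma \ref{lem_propagation} gives, for $\|O\|\le1$,
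\begin{equation}\label{eq_error}
\|[H_{\rm cut},O^t]\|\le e(t):=Cr^{2d}\min\Big\{1,\frac{(C_2|t|)^k}{k!}\Big\},
\end{equation}
where $C_2$ is the constant of that lemma.

(Step 3) Fix operators and times as in the definition of $S(\rho)$. Let $F(s+it)$ be the bracket in \eqref{eq_bracket} after two changes. Each inner $O_j$ is replaced by $O_j^t$ and moved to the time $\tau_j+s$ modulo $\beta$. The result is multiplied by $(-1)^{\lfloor(\tau_0+s)/\beta\rfloor}$.

The function $F$ is continuous in $s$. To check this, note that the inner operators keep their relative times. They commute with the remaining $Y_j$, which are even and supported outside $Q_{\rho+L}$. When an inner time passes from $\beta$ to $0$, cyclicity of the trace moves the operator past $B$. This has no effect for an even operator. For $O_0^t$ it produces a minus sign, which is compensated by the prefactor. Thus $F$ is bounded, Lipschitz continuous and piecewise $C^1$, and
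\[
F(s+\beta+it)=-F(s+it).
\]

Differentiation in $s$ replaces one inner operator $O_j^t$ by $[K(\tau_j+s),O_j^t]$. This equals $[H,O_j^t]$, by the assumption on $K-H$. Differentiation in $t$ replaces it by $i[H',O_j^t]$. Hence $(\partial_s+i\partial_t)F$ is a sum of at most $p+1$ brackets, in each of which one inner operator is replaced by $[H_{\rm cut},O_j^t]$. By Step 2,
\[
|(\partial_s+i\partial_t)F|\le(p+1)\,e(t)\,S(\rho+L).
\]

The function $F(\zeta)/\sin(\pi\zeta/\beta)$ is $\beta$-periodic and decays exponentially as $|\operatorname{Im}\zeta|\to\infty$. The Cauchy-Pompeiu formula on the cylinder therefore gives
\[
F(0)=-\frac1{2\beta}\int_\R dt\int_{-\beta/2}^{\beta/2}ds\,\frac{(\partial_s+i\partial_t)F(s+it)}{\sin(\pi(s+it)/\beta)}.
\]
The kernel is integrable, and it is at most $Ce^{-\pi|t|/\beta}$ in modulus for $|t|\ge1$. For $|t|\le k/(e^2C_2)$, the minimum in \eqref{eq_error} is at most $e^{-k}$. Splitting the integral at this value of $|t|$, we obtain
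\[
S(\rho)\le C(p+1)r^{2d}e^{-ck}S(\rho+L).
\]
Since $p\le r$ and $k\ge(C_1/10)\log r-2$, this implies \eqref{eq_one_shell} when $C_1$ and $r_0$ are large enough.
\end{proof}

\subsection{The Taylor coefficients}
For a real path $\eta$ put $\eta^{\rm in}:=1_{Q_{2r}}\eta$ and $\eta^{\rm out}:=\eta-\eta^{\rm in}$, and define
\[
\Theta(\eta)^2:=\sup_\tau\big(\|\nabla\eta^{\rm in}(\tau)\|^2+\|\nabla\eta^{\rm out}(\tau)\|^2\big).
\]

\begin{proposition}\label{prop_coefficients}
Let $r\ge r_0$, let $w$ be $(r,R)$-local and let $\mu$ be arbitrary. Let $\eta$ be continuous with $\eta(0)=\eta(\beta)=0$. Then, for $0\le j\le r$,
\[
\big|[z^j]\Psi^{w,\mu}(z\eta)\big|\le C\,Z(w,\mu)\,r^{-I}\big(Cr^{d+2}\Theta(\eta)\big)^j.
\]
\end{proposition}
\begin{proof}
Write $\Theta=\Theta(\eta)$ and consider the entire function $\Psi^{w,\mu}(z\eta^{\rm in}+z'\eta^{\rm out})$ of two variables. Fix $z'$ with $|z'|\Theta\le1$ and put $K:=K_{z'\eta^{\rm out}}$.

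The difference $K(\tau)-H(w,\mu)$ involves only sets $X\not\subset Q_{2r}$, and these do not meet $Q_r$. It vanishes at $\tau=0$ and $\tau=\beta$. By Lemma \ref{lem_gauge}, the bound \eqref{eq_apriori} holds with $Z_*=CZ(w,\mu)$. So Proposition \ref{prop_shell} applies to $K$.

Expanding the conjugation by $e^{z\<\eta^{\rm in},n\>}$ as in the proof of Lemma \ref{lem_gauge}, we have
\[
K_{z\eta^{\rm in}+z'\eta^{\rm out}}(\tau)=K(\tau)+\sum_{X\cap Q_{2r}\ne\emptyset}\ \sum_{i\ge1}z^iY_{X,i}(\tau).
\]
Here $Y_{X,i}(\tau)\in\fA(X)$ is even and $\|Y_{X,i}(\tau)\|\le C\|h_X\|(C\Theta)^i$. The norms $\|h_X\|$ of the sets in this sum add up to at most $Cr^d$.

Now use the Dyson series around $K$. The coefficient of $z^i$ is a sum of integrals of brackets with $p\le i$ insertions $Y_{X_1,i_1},\dots,Y_{X_p,i_p}$, where $i_1+\dots+i_p=i$. There are at most $2^i$ such decompositions of $i$. For $i\le r$, Proposition \ref{prop_shell} therefore bounds this coefficient by
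\[
CZ(w,\mu)\,r^{-I}(Cr^{d+2}\Theta)^i.
\]
By Cauchy's estimate in $z'$, the coefficient of $z^iz'^{\,j-i}$ obeys the same bound with an additional factor $\Theta^{j-i}$. Setting $z'=z$ and summing over $0\le i\le j$ completes the proof.
\end{proof}

\section{Decay of the correlation functions}\label{sec_decay}

\subsection{Construction of the kernel $W$}
Let $\ell\le R\le r$ and $M:=r/R$. In the setting of Theorem \ref{thm_exp_placeholder_removed}\kern0pt
\end{document}
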